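\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Fb}{\boldsymbol{\mathcal F}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\kb}{{\bar k}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[lemma]{Example}
\numberwithin{equation}{section}

\title[Fundamental groups of period domains]{An elementary computation of the
fundamental group of period domains over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
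We give a short proof of Orlik's theorem on the fundamental group of period
domains over finite fields. It uses neither geometric invariant theory nor the
classification of root systems.
\end{abstract}

\maketitle

\section{Introduction}

Rapoport \cite{R} attached period domains to reductive groups over finite
fields and asked for their fundamental groups. These were computed by Orlik
\cite{O2}. In this note we derive his result directly from the definition of
semi-stability.

Let $k$ be a finite field with algebraic closure $\kb$. Let $G$ be a connected
reductive $k$-group with Lie algebra $\fg$, and let $\N$ be the conjugacy class
of a rational cocharacter $\nu$ of $G_\kb$. Then $\nu$ grades $\fg_\kb$ by
$\mQ$, and the parts of degree $\geq y$ form a decreasing filtration. It is
preserved by the parabolic subgroup $P=P(\nu)$. Translating it by $g$, we obtain
a filtration for each point $x=gP$ of the flag variety $\Fb=G_\kb/P$. The
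\emph{degree} at $x$ of a $k$-subspace $U\subset\fg$ is
$$\deg_x U=\sum\nolimits_y y\cdot\dim\gr_x^y(U_\kb),$$
where $U_\kb$ carries the induced filtration. Since the roots occur in opposite
pairs, $\deg_x\fg=0$. So $x$ is \emph{semi-stable} if and only if
$\deg_xU\leq 0$ for all $U$. The semi-stable points form the \emph{period
domain} $\Fb^{ss}=\Fb(G,\N)^{ss}$. The basic example is Drinfeld's space
$\Omega_k^{(\ell+1)}$, the complement of the $k$-rational hyperplanes in
$\mP^\ell$.

Every period domain is a product of period domains for $k$-simple adjoint
groups, cf.\ \cite{DOR}. As in \cite{O2}, we therefore assume that
$G=\Res_{k'/k}G'$, where $k'/k$ has degree $t$ and $G'$ is absolutely simple
adjoint of absolute rank $\ell$. Then $\nu=(\nu_1,\ldots,\nu_t)$, and we take
$\nu$ dominant. For $G'=\PGL_{\ell+1,k'}$ this means that
$$\nu_i=(x_1^{[i]}\geq\ldots\geq x_{\ell+1}^{[i]})\in\mQ^{\ell+1},\qquad
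x_1^{[i]}+\ldots+x_{\ell+1}^{[i]}=0 .$$
We write $\pi_1$ for the geometric \'etale fundamental group.

\begin{thm}[Orlik]
Suppose that $G'=\PGL_{\ell+1,k'}$ and that, for some $1\leq j\leq t$, one of
the inequalities
$$(a_j)\quad x_2^{[j]}+\sum_{i\neq j}x_1^{[i]}<0,\qquad\qquad
(b_j)\quad x_\ell^{[j]}+\sum_{i\neq j}x_{\ell+1}^{[i]}>0$$
holds. Then $j$ is unique and
$\pi_1(\Fb^{ss})\cong\pi_1(\Omega_{k'}^{(\ell+1)})$. In all other cases
$\pi_1(\Fb^{ss})=\{1\}$.
\end{thm}

For absolutely simple $G$ the condition reads $x_2<0$ or $x_\ell>0$. In general
$(a_j)$ forces $x_2^{[j]}<0$ and $(b_j)$ forces $x_\ell^{[j]}>0$, because
$x_1^{[i]}\geq0\geq x_{\ell+1}^{[i]}$. These two signs occur together only for
$\ell=1$, where $(a_j)$ and $(b_j)$ coincide. Thus ``$(a_j)$ or $(b_j)$'' is
equivalent to the pair of conditions (i), (ii) in \cite[Theorem 1]{O2}.

As in \cite{O2}, the task is to locate the divisors in
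$Y=\Fb\setminus\Fb^{ss}$. Orlik starts from Totaro's Hilbert--Mumford criterion
\cite{To} and from the description of $Y$ by Schubert cells in \cite{O1}. He
arrives at an inequality between weights, which he solves by computation for
linear and unitary groups and by the tables of root systems for the other
types. In the exceptional case he then determines $\Fb^{ss}$, using the theorem
that semi-stability may be tested on the standard representation \cite{DOR}.
The same inequality governs unstable divisors for torus actions on flag
varieties. There, too, it has been treated type by type, see
\cite[Lemma 1.10]{Z} and \cite[Theorem 1.2]{TS}.

From \cite{O2} we keep the use of purity, the inequality (see
\eqref{critical} below) and the projection to Drinfeld's space. The other steps
are replaced by three observations.
\begin{itemize}
\item A divisor in $G/B$ is either a union of fibres of $G/B\to G/P_\alpha$ or
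meets all of them. For a divisor coming from $Y$, the second alternative yields
the inequality directly (Proposition \ref{divisor}).
\item The inequality forces a Weyl group orbit to be a simplex. This produces
type $A_\ell$ and an end of its diagram at once (Lemma \ref{simplex}).
\item No divisor in $Y$ has a point above Drinfeld's space. Otherwise one
subspace $U$ would destabilize all fixed points of a maximal torus.
\end{itemize}
In the exceptional case we identify $\Fb^{ss}$ only outside codimension two,
which is all that the theorem requires. We assume the basic structure theory of
reductive groups \cite{Bo}, \cite{Bou} and three general facts on $\pi_1$,
stated in the next section.

\section{Some preliminaries}

We identify varieties with their sets of $\kb$-points. Fix a maximal torus and
a Borel subgroup $T\subset B$ of $G$, both defined over $k$, and let
$\nu\in X_\ast(T)_\mQ$ be dominant. Let $N$ be the normalizer of $T$, let
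$W=N/T$, and let $\Delta$ be the set of absolute simple roots. For
$\alpha\in\Delta$ we have the reflection $s_\alpha$, the fundamental weight
$\omega_\alpha$ and the parabolic subgroup $P_\alpha=B\cup Bs_\alpha B$. Every
dominant weight is a non-negative rational combination of simple roots
\cite[VI, 1.10]{Bou}, and so it pairs non-negatively with $\nu$.

The Frobenius $\sigma\in\Gal(\kb/k)$ acts on $X^\ast(T)_\mQ$ and preserves
$\Delta$. It permutes the $t$ components of the Dynkin diagram cyclically. On
each of them $\sigma^t$ acts by a diagram automorphism, which is trivial if and
only if $G'$ is split. We fix an inner product $(\,,\,)$ on $X^\ast(T)_\mQ$
which is invariant under $W$ and $\sigma$.

Let $U\subset\fg$ be a $k$-subspace of dimension $d>0$, and let
$u\in\bigwedge^d\fg$ be a generator of $\bigwedge^dU$. For
$v\in\bigwedge^d\fg_\kb$, let $\supp(v)\subset X^\ast(T)$ be the set of weights
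in which $v$ has a non-zero component. Then
\begin{equation}\label{degree}
\deg_{gP}U=\min\{\langle\chi,\nu\rangle\mid\chi\in\supp(g^{-1}u)\}.
\end{equation}
This is the usual computation in Pl\"ucker coordinates, cf.\
\cite[Ch.~4, \S4]{MFK}. Indeed, choose a basis of $g^{-1}U_\kb$ adapted to the
filtration defined by $\nu$. The terms of lowest $\nu$-degree of the basis
vectors are linearly independent, and their degrees add up to $\deg_{gP}U$.
Their exterior product is, up to a scalar, the term of lowest degree of
$g^{-1}u$.

Put $Z_U=\{g\in G\mid\deg_{gP}U>0\}$. The preimage of $Y$ in $G$ is the union
of the finitely many sets $Z_U$.

\begin{lemma}\label{coset}
The set $Z_U$ is closed in $G$ and contains no coset $gN$.
\end{lemma}

\begin{proof}
By \eqref{degree}, $Z_U$ is defined by the vanishing of the components of
$g^{-1}u$ in the weights $\chi$ with $\langle\chi,\nu\rangle\leq0$. If
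$gN\subset Z_U$ and $\chi\in\supp(g^{-1}u)$, then $\langle w\chi,\nu\rangle>0$
for all $w\in W$. This contradicts $\sum_{w\in W}w\chi=0$.
\end{proof}

In particular $\Fb^{ss}$ is open and dense in $\Fb$. The next lemma rests on
the classical argument with obtuse angles by which one proves that simple roots
are linearly independent.

\begin{lemma}\label{simplex}
Let $\Phi$ be a reduced irreducible root system of rank $\ell$, and let
$\alpha$ be a simple root with fundamental weight $\omega$. If
$(\omega,\omega-\alpha)<0$, then $\Phi$ is of type $A_\ell$ and $\alpha$ is an
end of the Dynkin diagram.
\end{lemma}

\begin{proof}
Let $O$ be the orbit of $\omega$ under the Weyl group $W_\Phi$, and let
$v\in O\setminus\{\omega\}$. Then $\omega-v$ lies in the root lattice. Let
$c\in\mZ$ be its coefficient at $\alpha$. As $v$ and $\omega$ have the same
length, $c\,(\omega,\alpha)=(\omega,\omega-v)>0$. Hence $c\geq1$ and
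$(\omega,v)\leq(\omega,\omega-\alpha)<0$. By transitivity, any two distinct
elements of $O$ have negative inner product.

Since $\Phi$ is irreducible, $O$ spans $\mQ\Phi$, and $\sum_{v\in O}v=0$. Up to
scalars this is the only linear relation. Indeed, by subtracting a multiple of
it from a relation $\sum c_vv=0$, we can arrange that all $c_v\geq0$ and some
$c_{v'}=0$. Pairing with $v'$ then shows that all $c_v$ vanish.

Thus $|O|=\ell+1$, and the permutation representation $\mQ^O$ is isomorphic to
$\mQ\Phi\oplus\mQ$. A reflection fixes a hyperplane in it, so it acts on $O$ as
a transposition. A transitive group generated by transpositions is the full
symmetric group. Hence $W_\Phi$ is the symmetric group of $O$, and all
reflections are conjugate to $s_\alpha$. As $\alpha=\omega-s_\alpha\omega$, the
roots are exactly the differences of distinct elements of $O$. So $\Phi$ is of
type $A_\ell$.

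Number $O=\{v_1,\ldots,v_{\ell+1}\}$ so that the simple roots are the
$v_m-v_{m+1}$. For $m>1$ we have $(v_m,v_{m-1}-v_m)<0$, so the dominant weight
$\omega$ is $v_1$. Since $(\omega,v_1-v_2)\neq0$, we get $\alpha=v_1-v_2$.
\end{proof}

Finally we recall from \cite{SGA1} the following facts on connected smooth
varieties over $\kb$.
\begin{enumerate}
\item[(F1)] Removing a closed subset of codimension $\geq2$ does not change
$\pi_1$ (X, Cor.~3.3).
\item[(F2)] A rational projective variety is simply connected (XI, Cor.~1.2).
This applies to flag varieties.
\item[(F3)] If $X\to S$ is smooth and proper with connected fibres and
$s\in S(\kb)$, then $\pi_1(X_s)\to\pi_1(X)\to\pi_1(S)\to1$ is exact
(X, Cor.~1.4).
\end{enumerate}

\section{The proof of Theorem 1}

By a \emph{boundary divisor} we mean the preimage $D\subset G$ of an
irreducible component of $Y$ of codimension one in $\Fb$. It is an irreducible
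hypersurface with $DB=D$, and it lies in one of the sets $Z_U$. We call
$\alpha\in\Delta$ \emph{critical} if $\langle s_\alpha\lambda,\nu\rangle<0$ for
some dominant $\sigma$-invariant $\lambda\in X^\ast(T)_\mQ$.

\begin{prop}\label{divisor}
If $\alpha$ is not critical, then $DP_\alpha=D$ for every boundary divisor $D$.
\end{prop}

\begin{proof}
Suppose that $DP_\alpha\neq D$. The set $DP_\alpha$ is irreducible, and it is
closed because $G/B\to G/P_\alpha$ is proper. As it strictly contains the
hypersurface $D$, it equals $G$. We have $P_\alpha=BM_\alpha$, where the Levi
subgroup $M_\alpha$ is generated by $T$ and the root groups of $\pm\alpha$.
Hence $G=DM_\alpha$.

Choose $U$ with $D\subset Z_U$ and put
$$\Pi=\bigcup\nolimits_{g\in G}\supp(g^{-1}u).$$
This set is finite, non-empty and stable under $W$. It is stable under $\sigma$
because $u$ is $k$-rational. We claim:
\begin{equation}\label{string}
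\text{for each $\chi\in\Pi$ there is $\chi'\in\Pi\cap(\chi+\mZ\alpha)$ with
$\langle\chi',\nu\rangle>0$.}
\end{equation}
Indeed, let $\chi\in\supp(g^{-1}u)$ and choose $h\in M_\alpha$ with $gh\in D$.
For each class in $X^\ast(T)/\mZ\alpha$, the sum of the corresponding weight
spaces is stable under $M_\alpha$. Hence $\supp(h^{-1}g^{-1}u)$ contains some
$\chi'\in\chi+\mZ\alpha$. Since $gh\in Z_U$, formula \eqref{degree} gives
$\langle\chi',\nu\rangle>0$.

Among the elements of maximal length in $\Pi$, let $\Pi_0$ be the set of
antidominant ones. It is non-empty and $\sigma$-stable. Let $\chi\in\Pi_0$ and
let $\chi'$ be as in \eqref{string}. The points of the line $\chi+\mQ\alpha$
which are not longer than $\chi$ form the segment from $\chi$ to
$s_\alpha\chi$, so $\chi'$ lies on this segment. From
$\langle\chi,\nu\rangle\leq0<\langle\chi',\nu\rangle$ we obtain
$\langle s_\alpha\chi,\nu\rangle>0$. Therefore
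$\lambda=-\sum_{\chi\in\Pi_0}\chi$ shows that $\alpha$ is critical.
\end{proof}

If $G'=\PGL_{\ell+1,k'}$, we identify $G_{k'}$ with the product of $t$ copies
of $\PGL_{\ell+1,k'}$, with $T$ diagonal and $B$ upper triangular. The simple
roots are then $\alpha_m^{[i]}=\epsilon_m^{[i]}-\epsilon_{m+1}^{[i]}$, and
$\sigma$ permutes the upper indices cyclically. Inverse transposition induces a
$k$-automorphism of $G$. It identifies the period domain of $\nu$ with that of
the tuple with entries $(-x_{\ell+1}^{[i]},\ldots,-x_1^{[i]})$. This
\emph{duality} interchanges $(a_j)$ and $(b_j)$.

\begin{prop}\label{roots}
A simple root $\alpha$ is critical if and only if $G'=\PGL_{\ell+1,k'}$ and,
for some $j$, either $\alpha=\alpha_1^{[j]}$ and $(a_j)$ holds, or
$\alpha=\alpha_\ell^{[j]}$ and $(b_j)$ holds. There is at most one critical
root.
\end{prop}

\begin{proof}
Let $\Psi$ be the $\sigma$-orbit of $\alpha$. A dominant $\sigma$-invariant
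weight is a non-negative multiple of $\sum_{\beta\in\Psi}\omega_\beta$ plus a
dominant weight fixed by $s_\alpha$. So $\alpha$ is critical if and only if
\begin{equation}\label{critical}
\Big\langle\sum\nolimits_{\beta\in\Psi}\omega_\beta-\alpha,\ \nu\Big\rangle<0.
\end{equation}
Suppose that this holds. Then the coefficient of $\alpha$ in
$\sum_{\beta\in\Psi}\omega_\beta$ is less than $1$, since all other
coefficients are non-negative. A fortiori the coefficient of $\alpha$ in
$\omega_\alpha$ is less than $1$, which means that
$(\omega_\alpha,\omega_\alpha-\alpha)<0$. By Lemma \ref{simplex}, $\alpha$ is
an end of a component of type $A_\ell$. If $G'$ were not split, $\Psi$ would
contain the other end $\alpha'\neq\alpha$. But $\omega_\alpha+\omega_{\alpha'}$
is the sum of the simple roots of that component, in which $\alpha$ already has
coefficient $1$.

So a critical root can only be $\alpha_1^{[j]}$ or $\alpha_\ell^{[j]}$, with
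$G'=\PGL_{\ell+1,k'}$. For these two roots the left side of \eqref{critical} is
$$\sum\nolimits_ix_1^{[i]}-(x_1^{[j]}-x_2^{[j]})\qquad\text{resp.}\qquad
-\sum\nolimits_ix_{\ell+1}^{[i]}-(x_\ell^{[j]}-x_{\ell+1}^{[j]}).$$
Thus \eqref{critical} becomes $(a_j)$ resp.\ $(b_j)$.

For the uniqueness, let $|\nu_i|$ be the largest absolute value of an entry of
$\nu_i$. The entries decrease and have sum zero, so $(a_j)$ gives
$$|\nu_i|\leq\ell\,x_1^{[i]}<-\ell\,x_2^{[j]}\leq x_1^{[j]}\leq|\nu_j|
\qquad\text{for all }i\neq j.$$
By duality $(b_j)$ also gives $|\nu_i|<|\nu_j|$ for $i\neq j$. Hence $j$ is
unique. If both $(a_j)$ and $(b_j)$ hold, then $x_2^{[j]}<0<x_\ell^{[j]}$, so
$\ell=1$ and the two roots coincide.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Suppose first that no root is critical. The groups $P_\alpha$ generate $G$, so
by Proposition \ref{divisor} a boundary divisor would satisfy $D=DG=G$, which
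is absurd. Hence $Y$ has codimension $\geq2$, and $\pi_1(\Fb^{ss})=\{1\}$ by
(F1) and (F2).

By Proposition \ref{roots}, the remaining case is the exceptional case of the
theorem, and $j$ is unique. By duality we may assume that $(a_j)$ holds, so
that $\alpha_1^{[j]}$ is the only critical root. Put $n=\ell+1$ and
$\Omega=\Omega_{k'}^{(n)}$, and let $e_1,\ldots,e_n$ be the standard basis of
$\kb^n$. The group generated by $B$ and the $P_\alpha$ with
$\alpha\neq\alpha_1^{[j]}$ is
$$Q=\{(g_1,\ldots,g_t)\in G\mid[g_je_1]=[e_1]\}.$$
It contains $P$ because $x_1^{[j]}>0>x_2^{[j]}$. So we have the projection
$$f:\Fb\longrightarrow G/Q=\mP^\ell,\qquad gP\longmapsto[g_je_1].$$
It is smooth and proper, and its fibres are isomorphic to the flag variety
$Q/P$. By (F2) and (F3), $\pi_1(f^{-1}(\Omega))\cong\pi_1(\Omega)$. In view of
(F1), it suffices to prove the following two assertions.

\smallskip
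\noindent(1) \emph{$\Fb^{ss}$ is contained in $f^{-1}(\Omega)$.}

Let $f(x)$ lie in a $k'$-rational hyperplane $H$. The group $G(k)=\PGL_n(k')$
preserves $\Fb^{ss}$, so we may assume that $H$ is spanned by
$e_1,\ldots,e_\ell$. Write $x=bwP$ with $b\in B$ and
$w=(w_1,\ldots,w_t)\in W=S_n^t$. Since $b_j$ stabilizes $H$, the condition
$f(x)\subset H$ says that $w_j(1)\neq n$. Let
$U\subset\fg=\mathfrak{pgl}_n(k')$ be the space of strictly upper triangular
matrices supported in the last column. Then $u$ is an eigenvector of $B$ of
weight $\chi=\sum_i\sum_{m<n}(\epsilon_m^{[i]}-\epsilon_n^{[i]})$. By
\eqref{degree} and $(a_j)$,
$$\deg_xU=\langle\chi,w\nu\rangle=-n\sum_ix^{[i]}_{w_i^{-1}(n)}
\geq-n\Big(x_2^{[j]}+\sum_{i\neq j}x_1^{[i]}\Big)>0.$$
So $x$ is not semi-stable.

\smallskip
\noindent(2) \emph{No component of $Y$ of codimension one meets
$f^{-1}(\Omega)$.}

Suppose that one does, at a point above the line $L\in\Omega$, and let
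$D\subset Z_U$ be the corresponding boundary divisor. Proposition \ref{divisor}
gives $DQ=D$. So $Z_U$ contains every $g$ with $[g_je_1]=L$. The Frobenius
$\varphi=\sigma^t$ of $k'$ fixes $u$ and acts trivially on $X^\ast(T)$, so it
preserves $Z_U$ by \eqref{degree}. It acts on each factor $\PGL_n(\kb)$ of $G$
entry by entry. Therefore $Z_U$ contains every $g$ with
$$[g_je_1]\in\{L,\varphi L,\ldots,\varphi^\ell L\}.$$
These $n$ lines are independent, as in \cite[\S2]{DL}. Otherwise they would
span a proper $\varphi$-stable subspace, and $L$ would lie in a $k'$-rational
hyperplane. We can thus choose $g\in G$ with $[g_je_m]=\varphi^{m-1}L$ for
$m=1,\ldots,n$. Since $N$ permutes the lines $[e_m]$, we get $gN\subset Z_U$.
This contradicts Lemma \ref{coset}.
\end{proof}

We close with the case of rank one.

\begin{eg}
Let $G=\Res_{k'/k}\PGL_{2,k'}$ and $\nu_i=(r_i,-r_i)$ with all $r_i>0$, so that
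$\Fb=(\mP^1)^t$. The simple root of the $j$-th factor is critical if and only
if $r_j>\sum_{i\neq j}r_i$. In that case the $j$-th projection induces an
isomorphism $\pi_1(\Fb^{ss})\cong\pi_1(\Omega_{k'}^{(2)})$. If instead the
polygon inequalities $r_j\leq\sum_{i\neq j}r_i$ hold for all $j$, then
$\Fb^{ss}$ is simply connected.
\end{eg}

\end{document}
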